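\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\df}{\mathrm{d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator*{\colim}{colim}

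\title{Purity for Perfectoidness via Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tongmu He showed that the perfectoidness of a filtered colimit of semi-stable
algebras is detected by the stalks of its Riemann-Zariski space, by its module
of differentials and, if the transition maps respect the generic points of the
special fibres, by the local rings at those points. We give a short proof of
these three criteria, which also covers essentially adequate algebras. It rests
on the fact that a function on a toric chart is a $p$-th power modulo $p$
exactly when its derivatives along the torus vanish modulo $p$. No cohomology,
almost purity or cotangent complex is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{para}
Perfectoid spaces are glued from perfectoid algebras, and the essential
requirement on such an algebra is that its integral elements be $p$-th powers
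modulo $p$. Local $p$-th roots modulo $p$ need not agree on overlaps, so it is
unclear whether this requirement can be tested on a covering.
\end{para}

\begin{ques}[{\cite[2.16]{Sch13}}]\label{ques}
Does an algebra whose adic spectrum is a perfectoid space have to be perfectoid?
\end{ques}

\begin{para}
Some hypothesis is necessary, by an example of Buzzard-Verberkmoes \cite{BV}.
Tongmu He \cite{He} obtained a positive answer for filtered colimits of
semi-stable algebras, in the form of the three criteria below. They complement
the theorem of \cite{HeSen} that Shimura varieties at infinite level have
perfectoid completed stalks. The purpose of this article is to prove the three
criteria by elementary means.

Let $L$ be a pre-perfectoid field of characteristic $0$ (\ref{para:field}), for
instance an algebraic closure of a $p$-adic field. Let
$(R_\lambda)_{\lambda\in\Lambda}$ be a directed system of $\cO_L$-algebras,
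each of which is semi-stable (\ref{para:ss}) or essentially adequate
(\ref{para:adequate}). We put
\[
R=\colim_{\lambda\in\Lambda}R_\lambda,\qquad X=\Spec(R),\qquad
X_\eta=\Spec(R[1/p]),
\]
and write $\fG(-)$ for the set of generic points of the special fibre.
\end{para}

\begin{thm}[{Purity, \cite[1.12, 8.6]{He}, see \ref{thm:purity}}]
\label{intro:purity}
Suppose that $\Spec(R_\mu)\to\Spec(R_\lambda)$ maps $\fG(R_\mu)$ into
$\fG(R_\lambda)$ whenever $\lambda\leq\mu$. Then $R$ is pre-perfectoid if and
only if the valuation field $\cO_{X,x}[1/p]$ is pre-perfectoid for every
$x\in\fG(R)=\lim_\lambda\fG(R_\lambda)$.
\end{thm}

The other two criteria put no condition on the transition maps.

\begin{thm}[{Valuative criterion, \cite[1.15]{He}, see \ref{thm:val}}]
\label{intro:val}
The algebra $R$ is pre-perfectoid if and only if every stalk of the
Riemann-Zariski space $\RZ_{X_\eta}(X)$ is pre-perfectoid.
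\end{thm}

\begin{thm}[{Differential criterion, \cite[1.16]{He}, see \ref{thm:diff}}]
\label{intro:diff}
The algebra $R$ is pre-perfectoid if and only if
$\Omega^1_{R/\cO_L}\to\Omega^1_{R/\cO_L}[1/p]$ is almost surjective, and in
that case this map is surjective.
\end{thm}

\begin{para}
The only earlier proof that we know of is the one in \cite{He}. It translates
perfectoidness into acyclicity of the Faltings ringed topos, and computes the
cohomology of that topos at each finite level with Tsuji's towers \cite{Tsu},
almost purity and Koszul complexes. It then passes to the limit through
Riemann-Zariski spaces. The differential criterion uses in addition the work of
Gabber-Ramero \cite{GR} on cotangent complexes of valuation rings.

We follow a single function instead of a cohomology class. What is needed at
finite level is the following statement.
\end{para}

\begin{prop}[see \ref{prop:key}]\label{intro:key}
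For $f\in R_\lambda$, the following conditions are equivalent:
\begin{enumerate}
\item $f$ is a $p$-th power modulo $p$ in $R_\lambda$;
\item $f$ is a $p$-th power modulo $p$ in the local ring at each point of
$\fG(R_\lambda)$;
\item $\df f$ is divisible by $p$ in $\Omega^1_{R_\lambda/\cO_L}$, up to
$p$-power torsion.
\end{enumerate}
\end{prop}

\begin{para}
On a chart with torus coordinates $t_1,\dots,t_d$, inspection of monomials
shows that (1) means that all $t_i\,\partial f/\partial t_i$ vanish modulo $p$.
Each of (2) and (3) implies this vanishing. Condition (3) passes to filtered
colimits, which gives \ref{intro:diff}. If $f\in R$ is not a $p$-th power
modulo $p$, condition (2) supplies a valuation ring witnessing this at every
level. An ultraproduct of these rings is a witness for $R$, which gives the
sufficiency in both \ref{intro:purity} and \ref{intro:val}.

The computation on a chart is the degree $0$ case of the Cartier isomorphism
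\cite{Car}, whose logarithmic and toric forms are well known
(\cite[4.12]{Kat}, \cite{Bli}). We prove the case that we need. The plan of
testing at generic points at each level and concluding by compactness is taken
from \cite{He}. Ultraproducts of valuation rings are a familiar way to run such
compactness arguments, see for example \cite{BM}. The necessity in
\ref{intro:val} is essentially Scholze's result that perfectoid algebras have
perfectoid completed residue fields \cite[6.7]{Sch12}; we give a direct argument
in \ref{lem:residue}. Apart from standard commutative algebra and scheme theory,
the proofs quote only Temkin's description of the stalks of a Riemann-Zariski
space, and only for this necessity. No result of \cite{He} is used.
\end{para}

\begin{para}
We do not assume that $L$ contains roots of unity, and in the semi-stable case
$L$ need not be algebraic over a discretely valued field. On the other hand, we
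do not reprove the statements of \cite{He} about Faltings cohomology, nor their
applications to completed cohomology. In particular, \cite[10.22]{He} states the
last two criteria under a hypothesis on Faltings cohomology, which is then to be
verified for limits of essentially adequate schemes; we treat these limits
directly. In the presence of a horizontal divisor, \cite[10.22, 10.24]{He} also
assert that the stalks along the divisor can be left out of \ref{intro:val}.
This refinement fails as stated, and \ref{rem:boundary} gives a counterexample
and a corrected version.
\end{para}

\begin{para}
After fixing notation in Section \ref{sec:notation}, we isolate in Section
\ref{sec:toroidal} the two properties of semi-stable algebras that we use, and
call the algebras having them toroidal. Section \ref{sec:powers} proves
\ref{intro:key} for toroidal algebras, and Section \ref{sec:criteria} deduces
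the three criteria. Section \ref{sec:adequate}, which is not needed in the
semi-stable case, checks that essentially adequate algebras are toroidal.
\end{para}

\section{Notation and Conventions}\label{sec:notation}

\begin{para}\label{para:field}
Rings are commutative, and $p$ is a fixed prime. A \emph{pre-perfectoid field}
is a field with a non-discrete valuation of height $1$ and residue
characteristic $p$, such that Frobenius is surjective on its valuation ring
modulo $p$. We fix such a field $L$ of characteristic $0$, with valuation ring
$\cO_L$ and maximal ideal $\fm_L$. A map of $\cO_L$-modules is \emph{almost
surjective} if $\fm_L$ kills its cokernel.

The group $|L^\times|$ is $p$-divisible. Indeed, it is generated by the values
$|c|$ with $|p|<|c|\leq1$, and for such $c$ a congruence $c\equiv g^p\bmod p$
gives $|c|=|g|^p$. We choose $\varpi_n\in\cO_L$ with $|\varpi_n|^{p^n}=|p|$ for
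each $n\geq1$, and put $\varpi=\varpi_1$.
\end{para}

\begin{para}\label{para:powers}
A flat $\cO_L$-algebra $R$ is \emph{pre-perfectoid} if the Frobenius map
$R/\varpi R\to R/pR$ is bijective. For any $\cO_L$-algebra $R$, we put
\[
R^{[p]}=\{g^p+ph\mid g,h\in R\}.
\]
This is an $\cO_L$-subalgebra of $R$, functorial in $R$, and the Frobenius map
above is surjective if and only if $R=R^{[p]}$. Moreover,
\begin{equation}\label{eq:iterate}
R=R^{[p]}+\varpi R\quad\Longrightarrow\quad R=R^{[p]},
\end{equation}
since iterating the first equality gives $R=R^{[p]}+\varpi^pR$.

We denote by $\fG(R)$ the set of primes of $R$ minimal over $pR$. As
$\fm_L=\sqrt{p\cO_L}$, these are the generic points of the special fibre. The
local ring of $R$ at a prime $x$ is written $R_x$.
\end{para}

\begin{para}\label{para:etale}
A ring homomorphism $C\to D$ is \emph{essentially \'etale} if $D$ is a
localization of an \'etale $C$-algebra. Such maps are flat and stable under
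composition and base change, and every derivation of $C$ extends uniquely to a
derivation of $D$. If $p=0$ in $C$, we write $F_*C$ for $C$ regarded as a
$C$-module through Frobenius. In this case the relative Frobenius
\begin{equation}\label{eq:frob}
D\otimes_CF_*C\longrightarrow F_*D,\qquad b\otimes a\mapsto b^pa,
\end{equation}
is bijective (\cite[0EBS]{Stacks}, followed by localization).
\end{para}

\begin{para}\label{para:rz}
Let $R$ be a flat $\cO_L$-algebra, $X=\Spec(R)$ and $X_\eta=\Spec(R[1/p])$. An
\emph{$X_\eta$-modification} of $X$ is a proper $X$-scheme $X'$ with a
schematically dominant $X$-morphism $X_\eta\to X'$. The \emph{Riemann-Zariski
space} $\RZ_{X_\eta}(X)$ is the cofiltered limit of these locally ringed spaces.
Thus a point $x$ of it is a compatible family of points $x'\in X'$, and its
stalk is $\cO_x=\colim\cO_{X',x'}$.

By \cite[2.2.1]{Tem}, for every $x$ there are a point $y\in X_\eta$ and a
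valuation ring $W$ of $\kappa(y)$, containing the image of $R$ and satisfying
$W[1/p]=\kappa(y)$, such that $\cO_x$ is the preimage of $W$ in
$\cO_{X_\eta,y}$. Hence $\cO_x$ is flat over $\cO_L$. The kernel of
$\cO_x\to W$ is an $L$-vector space, so $\cO_x/p\cO_x=W/pW$. Since $W$ is a
valuation ring, Frobenius $W/\varpi W\to W/pW$ is injective. Therefore $\cO_x$
is pre-perfectoid if and only if $W=W^{[p]}$.
\end{para}

\section{Preliminaries on Toroidal Algebras}\label{sec:toroidal}

\begin{defn}\label{defn:toroidal}
A \emph{toric algebra} is a $\ZZ^d$-graded $\cO_L$-subalgebra $A$ of
$L[t_1^{\pm1},\dots,t_d^{\pm1}]$, for some $d\geq0$, which is integrally closed
in this ring. A \emph{chart} of an $\cO_L$-algebra $B$ is an $\cO_L$-algebra
homomorphism $A\to B$ from a toric algebra such that $A/p^nA\to B/p^nB$ is
essentially \'etale for all $n\geq1$. An $\cO_L$-algebra $R$ is \emph{toroidal}
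if it satisfies the following two conditions.
\begin{enumerate}
\item[(C)] There is a finite \'etale covering $\{\Spec(B_j)\to\Spec(R)\}_j$
(that is, a jointly surjective finite family of \'etale morphisms) such that
each $B_j$ has a chart.
\item[(N)] The algebra $R$ is flat over $\cO_L$, the set $\fG(R)$ is finite,
$R_x$ is a valuation ring of height $1$ for each $x\in\fG(R)$, and the following
map is injective:
\begin{equation}\label{eq:N}
R/pR\longrightarrow\prod_{x\in\fG(R)}R_x/pR_x.
\end{equation}
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:N}
Let $R\to B$ be an \'etale homomorphism of $\cO_L$-algebras. If $R$ satisfies
{\rm(N)}, then so does $B$. The converse holds if $R\to B$ is faithfully flat.
Consequently, an algebra which is \'etale locally \'etale over toroidal algebras
is toroidal.
\end{lem}

\begin{proof}
Flatness over $\cO_L$ ascends and descends. As $\Spec(B)\to\Spec(R)$ is flat
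with finite discrete fibres, $\fG(B)$ is the preimage of $\fG(R)$, which settles
finiteness. For $x\in\fG(R)$, the ring $B\otimes_RR_x/pR_x$ has finite discrete
spectrum, so it is the product of the $B_y/pB_y$ for $y$ above $x$. Thus the map
\eqref{eq:N} for $B$ is the base change of the one for $R$, which settles
injectivity.

Let $y$ lie above $x$. The rings $R_x$ and $B_y$ have the same dimension. If
$R_x$ is a valuation ring, then so is its essentially \'etale local extension
$B_y$ (\cite[0ASJ]{Stacks}). The converse holds because the faithfully flat map
$R_x\to B_y$ is injective and reflects divisibility. The last assertion follows,
since (N) is stable under finite products and a chart followed by an \'etale map
is a chart.
\end{proof}

\begin{para}\label{para:ss}
An $\cO_L$-algebra is \emph{semi-stable} if it is \'etale locally \'etale over
algebras of the form
\begin{equation}\label{eq:ss}
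A=\cO_L[T_0,\dots,T_b,T_{b+1}^{\pm1},\dots,T_d^{\pm1}]/(T_0\cdots T_b-a),
\qquad 0\leq b\leq d,\quad 0\neq a\in\fm_L.
\end{equation}
Allowing further polynomial variables, as in \cite[7.3]{He}, gives the same
class of algebras, because the affine line is covered by two tori.
\end{para}

\begin{prop}\label{prop:ss}
Semi-stable $\cO_L$-algebras are toroidal.
\end{prop}

\begin{proof}
By \ref{lem:N}, it is enough to show that the algebra $A$ in \eqref{eq:ss} is
toric and satisfies (N). It is spanned over $\cO_L$ by the monomials $T^e$ with
$\min(e_0,\dots,e_b)=0$. For $0\leq i\leq b$, eliminating $T_i$ identifies
$A[1/p]$ with $L[T_j^{\pm1}\mid j\neq i]$. Under this identification $T^e$
becomes $a^{e_i}$ times a Laurent monomial, and distinct $e$ give distinct
Laurent monomials. So the $T^e$ form a basis of $A$, and $A$ is a graded
subalgebra of $A[1/p]=L[T_1^{\pm1},\dots,T_d^{\pm1}]$.

The set $\fG(A)$ consists of the primes $x_i=(\fm_L,T_i)$ for $0\leq i\leq b$.
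The ring $A_{x_i}$ is the localization of $\cO_L[T_j^{\pm1}\mid j\neq i]$ at the
prime generated by $\fm_L$, that is, the valuation ring of the Gauss norm
$|\cdot|_i$ in these variables. For $f=\sum c_eT^e\in A[1/p]$, we have
\[
\max_i|f|_i=\max_{i,e}|c_e|\,|a|^{e_i}=\max_e|c_e|.
\]
Hence $A=A[1/p]\cap\bigcap_iA_{x_i}$. This shows that $A$ is integrally closed
in $A[1/p]$ and that \eqref{eq:N} is injective.
\end{proof}

\section{Derivations and \texorpdfstring{$p$}{p}-th Powers in Toroidal Algebras}
\label{sec:powers}

We characterize the $p$-th powers modulo $p$ on a chart by derivations (see
\ref{lem:cartier}), and deduce two tests that do not refer to a chart (see
\ref{prop:key}).

\begin{para}
Let $A\to B$ be a chart. For $1\leq i\leq d$, the derivation
$\partial_i=t_i\,\partial/\partial t_i$ multiplies $t^m$ by $m_i$, so it
preserves the graded algebra $A$. By \ref{para:etale}, it induces
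$\cO_L$-derivations of the rings $B/p^nB$, compatible as $n$ varies. We denote
them again by $\partial_i$.
\end{para}

\begin{lem}\label{lem:cartier}
Let $A\to B$ be a chart. An element $f\in B$ lies in $B^{[p]}$ if and only if
$\partial_1f=\dots=\partial_df=0$ in $B/pB$.
\end{lem}

\begin{proof}
Derivations kill $p$-th powers modulo $p$, so the condition is necessary. For
sufficiency, suppose first that $B=A$, and write $f=\sum_{m\in\ZZ^d}f_m$ with
$f_m\in A\cap Lt^m$. The hypothesis says that $m_if_m\in pA$ for all $i$ and
$m$. If $m\notin p\ZZ^d$, then some $m_i$ is a unit of $\cO_L$, so $f_m\in pA$.
If $m\in p\ZZ^d$, then $f_m=ug^p$ with $u\in\cO_L^\times$ and $g\in Lt^{m/p}$,
because $|L^\times|$ is $p$-divisible. As $g$ is integral over $A$, it lies in
$A$. In both cases $f_m$ belongs to the $\cO_L$-algebra $A^{[p]}$, and hence so
does $f$.

Put $\overline A=A/pA$ and $\overline B=B/pB$. We have shown that
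\begin{equation}\label{eq:cartier}
\overline A\xrightarrow{\ g\mapsto g^p\ }F_*\overline A
\xrightarrow{\ (\partial_1,\dots,\partial_d)\ }(F_*\overline A)^{\oplus d}
\end{equation}
is exact. Both maps are $\overline A$-linear, since
$\partial_i(g^ph)=g^p\partial_ih$. The sequence stays exact after the flat base
change $\overline A\to\overline B$. By \eqref{eq:frob} and the same identity in
$\overline B$, the result is the sequence \eqref{eq:cartier} with $\overline B$
in place of $\overline A$.
\end{proof}

\begin{prop}\label{prop:key}
Let $R$ be a toroidal $\cO_L$-algebra and $f\in R$. The following conditions are
equivalent:
\begin{enumerate}
\item $f\in R^{[p]}$;
\item $f\in(R_x)^{[p]}$ for every $x\in\fG(R)$;
\item $p^n\df f\in p^{n+1}\Omega^1_{R/\cO_L}$ for some $n\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2). It implies (3) because
$\df(g^p+ph)=p(g^{p-1}\df g+\df h)$.

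For the converses, note that $R/R^{[p]}$ is the cokernel of the $R$-linear map
$R/pR\to F_*(R/pR)$. By \eqref{eq:frob}, this $R$-module commutes with \'etale
base change. So the vanishing of the class of $f$ can be tested on the covering
given by (C). By \ref{lem:cartier}, we have to show that $\partial_if=0$ in
$B/pB$ for all $i$, whenever $B$ is an \'etale $R$-algebra with a chart.

Assume (2). For $x\in\fG(R)$, put $B_x=B\otimes_RR_x$. The derivation
$\partial_i$ extends to the localization $B_x/pB_x$ of $B/pB$. There it kills
$f$, which is a $p$-th power. The map $B/pB\to\prod_xB_x/pB_x$ is injective,
being a flat base change of \eqref{eq:N}. Hence $\partial_if=0$ in $B/pB$.

Assume (3). Composing $R\to B/p^{n+1}B$ with $\partial_i$ gives an
$\cO_L$-derivation, and thus an $R$-linear map
$\Omega^1_{R/\cO_L}\to B/p^{n+1}B$ sending $\df f$ to $\partial_if$. It follows
that $p^n\partial_if=0$ in $B/p^{n+1}B$. Since $B$ is $p$-torsion-free,
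$\partial_if=0$ in $B/pB$.
\end{proof}

\section{Criteria for Perfectoidness of Colimits of Toroidal Algebras}
\label{sec:criteria}

The differential criterion follows at once from \ref{prop:key} (see
\ref{thm:diff}). Purity and the valuative criterion come from one construction
of a valuation ring (see \ref{prop:witness}, \ref{thm:purity} and
\ref{thm:val}).

\begin{para}\label{para:setup}
In this section, $(R_\lambda)_{\lambda\in\Lambda}$ is a directed system of
toroidal $\cO_L$-algebras with colimit $R$, and $X=\Spec(R)$. The algebra $R$ is
flat over $\cO_L$.

Let $f\in R_\lambda$ satisfy $f^p\in pR_\lambda$. Then $\varpi$ divides $f$ in
the valuation ring $(R_\lambda)_x$ for each $x\in\fG(R_\lambda)$. By
\eqref{eq:N} we get $(p/\varpi)f\in pR_\lambda$, that is,
$f\in\varpi R_\lambda$. Passing to the colimit, Frobenius
$R/\varpi R\to R/pR$ is injective. Thus
\begin{equation}\label{eq:reduce}
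R\text{ is pre-perfectoid}\quad\Longleftrightarrow\quad R=R^{[p]}.
\end{equation}
\end{para}

\begin{thm}[Differential criterion]\label{thm:diff}
The following conditions are equivalent:
\begin{enumerate}
\item $R$ is pre-perfectoid;
\item $\Omega^1_{R/\cO_L}\to\Omega^1_{R/\cO_L}[1/p]$ is surjective;
\item $\Omega^1_{R/\cO_L}\to\Omega^1_{R/\cO_L}[1/p]$ is almost surjective.
\end{enumerate}
\end{thm}

\begin{proof}
If $R=R^{[p]}$, then every $\df f$ is divisible by $p$, so
$\Omega^1_{R/\cO_L}=p\,\Omega^1_{R/\cO_L}$. Thus (1) implies (2), which implies
(3). Assume (3) and let $f\in R$. The element $\df f/p=p\cdot(\df f/p^2)$ comes
from $\Omega^1_{R/\cO_L}$, so $p^n\df f\in p^{n+1}\Omega^1_{R/\cO_L}$ for some
$n$. Differentials commute with filtered colimits, so the same relation holds
for a preimage of $f$ in some $R_\lambda$. By \ref{prop:key}, $f\in R^{[p]}$,
and (1) follows from \eqref{eq:reduce}.
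\end{proof}

\begin{para}\label{para:G}
For purity, we consider the following condition on the system.
\begin{enumerate}
\item[(G)] For all $\lambda\leq\mu$, the map $\Spec(R_\mu)\to\Spec(R_\lambda)$
sends $\fG(R_\mu)$ into $\fG(R_\lambda)$.
\end{enumerate}
It implies that $\fG(R)=\lim_\lambda\fG(R_\lambda)$. Indeed, a prime that is
minimal over $p$ at every level is minimal over $p$. Conversely, let
$x\in\fG(R)$ have images $x_\lambda\in\Spec(R_\lambda)$. The sets
$\{z\in\fG(R_\lambda)\mid z\subseteq x_\lambda\}$ form an inverse system of
non-empty finite sets. An element of its limit is a prime between $pR$ and $x$,
so it equals $x$.

For $x\in\fG(R)$, the ring $R_x$ is then a filtered colimit of the valuation
rings $(R_\lambda)_{x_\lambda}$ along local maps. So it is a valuation ring
whose maximal ideal is $\sqrt{pR_x}$ and for which $R_x[1/p]$ is a field. In
other words, it has height $1$ and extends $\cO_L$. In particular it is
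non-discrete, and the field $R_x[1/p]$ is pre-perfectoid if and only if
$R_x=(R_x)^{[p]}$.
\end{para}

\begin{prop}\label{prop:witness}
For every $f\in R\setminus R^{[p]}$, there are a valuation ring $V$ with
$p\neq0$ in $V$ and a homomorphism $\varphi\colon R\to V$ such that
$\varphi(f)\notin V^{[p]}$. If {\rm(G)} holds, we can moreover arrange that
$\varphi^{-1}(\fm_V)\in\fG(R)$.
\end{prop}

\begin{proof}
After passing to a cofinal subset of $\Lambda$, we may assume that $f$ comes
from a compatible family of elements $f_\lambda\in R_\lambda$. Then
$f_\lambda\notin R_\lambda^{[p]}$. By \ref{prop:key}, there is
$z_\lambda\in\fG(R_\lambda)$ such that $f_\lambda\notin V_\lambda^{[p]}$, where
$V_\lambda=(R_\lambda)_{z_\lambda}$. No compatibility between the $z_\lambda$ is
required.

Choose an ultrafilter $\cU$ on $\Lambda$ containing all the sets
$\Lambda_{\geq\lambda}$. Let $V$ be the quotient of $\prod_\mu V_\mu$ by the
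ideal of families that vanish on a member of $\cU$. The $V_\mu$ are domains in
which $p\neq0$ and in which, of any two elements, one divides the other. As
$\cU$ is an ultrafilter, $V$ has the same properties. The maps
$R_\lambda\to\prod_{\mu\geq\lambda}V_\mu\to V$ define $\varphi\colon R\to V$. An
equation $\varphi(f)=g^p+ph$ in $V$ would give $f_\mu=g_\mu^p+ph_\mu$ in $V_\mu$
for some $\mu$. Hence $\varphi(f)\notin V^{[p]}$.

Assume (G) and fix $\lambda$. For $\mu\geq\lambda$, the image of $z_\mu$ in
$\Spec(R_\lambda)$ lies in the finite set $\fG(R_\lambda)$. So it takes a
constant value $z$ on some member of $\cU$. An element of $R_\lambda$ is then
invertible in $V$ exactly when it lies outside $z$. Thus $\varphi^{-1}(\fm_V)$
lies above $z$, and it belongs to $\lim_\lambda\fG(R_\lambda)=\fG(R)$.
\end{proof}

\begin{thm}[Purity]\label{thm:purity}
Assume {\rm(G)}. Then $R$ is pre-perfectoid if and only if $R_x[1/p]$ is a
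pre-perfectoid field for every $x\in\fG(R)$.
\end{thm}

\begin{proof}
By \eqref{eq:reduce} and \ref{para:G}, we must show that $R=R^{[p]}$ if and only
if $R_x=(R_x)^{[p]}$ for all $x\in\fG(R)$. Surjectivity of Frobenius passes to
localizations, which gives one direction. If $f\in R\setminus R^{[p]}$, then the
map $\varphi$ of \ref{prop:witness} factors through $R_x$ for
$x=\varphi^{-1}(\fm_V)\in\fG(R)$. Hence $f\notin(R_x)^{[p]}$.
\end{proof}

The next lemma is needed only for the necessity in the valuative criterion. Its
first step is close to the $p$-integral closure construction of
\cite[\S2.1]{CS}.

\begin{lem}[{cf. \cite[6.7]{Sch12}}]\label{lem:residue}
Let $W$ be a valuation ring over $\cO_L$ with fraction field $W[1/p]$. Suppose
that $W$ has an $\cO_L$-subalgebra $E$ with the same fraction field such that
$E=E^{[p]}$. Then $W=W^{[p]}$.
\end{lem}

\begin{proof}
We may assume that $p$ is not a unit of $W$. The $\cO_L$-subalgebras
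$E'\subseteq W$ with $E'=(E')^{[p]}$ together generate a subalgebra with the
same property. So we may assume that $E$ is the largest one.

We first show that $E\cap\varpi W=\varpi E$. Let $E'\subseteq W$ be the
$E$-algebra generated by all $a/\varpi_n$ with $n\geq1$ and
$a\in E\cap\varpi_nW$. For such an $a$, write $a=g^p+ph$ with $g,h\in E$. Then
$g^p\in\varpi_nW$, so $g\in\varpi_{n+1}W$, and
\[
\frac{a}{\varpi_n}
=\frac{\varpi_{n+1}^p}{\varpi_n}\Bigl(\frac{g}{\varpi_{n+1}}\Bigr)^p
+\frac{p}{\varpi_n}\,h.
\]
The right side lies in $(E')^{[p]}$, since $h\in E=E^{[p]}$. Thus
$E'=(E')^{[p]}$, and $E'=E$ by maximality. This proves the claim.

Now let $w\in W$, and write $w=a/b$ with $a,b\in E$ and $b\neq0$. If
$b\in\varpi W$, the claim allows us to divide both $a$ and $b$ by $\varpi$
within $E$. As $b$ divides a power of $p$ in $W$, after finitely many steps we
have $b\notin\varpi W$. Then $b$ divides $\varpi$, so $p/b\in\varpi W$. Choose
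$g,h\in E$ with $a\equiv g^p$ and $b\equiv h^p$ modulo $pE$. Then $h^pW=bW$
contains $g^p$, so $g/h\in W$. Moreover $wh^p-g^p\in pW$, and hence
\[
w-(g/h)^p\in(p/b)W\subseteq\varpi W.
\]
We conclude by \eqref{eq:iterate}.
\end{proof}

\begin{thm}[Valuative criterion]\label{thm:val}
The algebra $R$ is pre-perfectoid if and only if the stalk $\cO_x$ is
pre-perfectoid for every $x\in\RZ_{X_\eta}(X)$.
\end{thm}

\begin{proof}
Suppose that $R$ is pre-perfectoid, and let $W$ be the valuation ring attached
to $x$ in \ref{para:rz}. Applying \ref{lem:residue} to the image of $R$ in $W$,
we get $W=W^{[p]}$. So $\cO_x$ is pre-perfectoid.

Suppose that $R$ is not pre-perfectoid. By \eqref{eq:reduce}, there is
$f\in R\setminus R^{[p]}$. Take $\varphi\colon R\to V$ as in \ref{prop:witness}.
Since $p\neq0$ in $V$, the generic point of $\Spec(V)$ maps to $X_\eta$, and
hence to every $X_\eta$-modification $X'$. By the valuative criterion for
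properness, this map extends uniquely to an $X$-morphism $\Spec(V)\to X'$. By
uniqueness, these morphisms are compatible. The images of the closed point
therefore define a point $x\in\RZ_{X_\eta}(X)$, and $\varphi$ factors through
$\cO_x$. Hence $f\notin(\cO_x)^{[p]}$, and $\cO_x$ is not pre-perfectoid.
\end{proof}

\begin{rem}
Let us spell out the answer to \ref{ques} for $R$. Suppose that the adic
spectrum of $\widehat R[1/p]$ is a perfectoid space, so that its completed
residue fields are perfectoid (\cite[6.7]{Sch12}). Let $W$ be as in
\ref{para:rz}, with $p$ not a unit. Its localization $V$ at the prime
$\sqrt{pW}$ has height $1$, and $\widehat V[1/p]$ is one of these residue
fields. So every $w\in W$ can be written as $g^p+ph$ with $g,h\in V$. As
$\fm_V\subseteq W$, we have $ph\in\varpi W$, and then $g\in W$. By
\eqref{eq:iterate}, $W=W^{[p]}$. Thus $R$ is pre-perfectoid by \ref{thm:val}.
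\end{rem}

\begin{rem}[Horizontal divisors]\label{rem:boundary}
Suppose given dense quasi-compact open subsets
$X_\lambda^{\tr}\subseteq\Spec(R_\lambda[1/p])$ preserved by the transition
maps, and let $X^{\tr}\subseteq X_\eta$ be their limit.

(1) In \ref{thm:val}, it suffices to test the points $x$ for which the image of
$\Spec(\cO_x[1/p])$ \emph{meets} $X^{\tr}$. Indeed, write
$X_\lambda^{\tr}=D(g_1)\cup\dots\cup D(g_r)$, and use the notation of the proof
of \ref{prop:witness}. For $\mu\geq\lambda$, the generic point of $\Spec(V_\mu)$
is a generic point of $\Spec(R_\mu)$, so it lies in $X_\mu^{\tr}$. Hence some
$g_i$ is nonzero in $V_\mu$. One index $i$ works on a member of $\cU$, and this
$g_i$ is nonzero in $V$. So the generic point of $\Spec(V)$ maps into $X^{\tr}$.

(2) Taken together, \cite[10.22, 10.24]{He} assert that it suffices to test the
set $X^{\RZ}$ of points for which this image is \emph{contained} in $X^{\tr}$.
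If $X^{\tr}=X_\eta$, this is \ref{thm:val}. In general it is false. Take
$L=\overline{\mathbb Q}_p$ and the smooth algebras
\[
R_n=\cO_L[S^{\pm1},T/p^n],\qquad
X_n^{\tr}=\Spec(L[S^{\pm1},T^{\pm1}])\qquad(n\in\NN).
\]
Then $R/pR=(\cO_L/p\cO_L)[S^{\pm1}]$, so $R$ is not pre-perfectoid. If
$x\in X^{\RZ}$, then $T$ is invertible in $\cO_x[1/p]$, so
$p^k\in T\cO_x\subseteq p^{k+1}\cO_x$ for some $k$. Thus $p$ is a unit of
$\cO_x$, and $\cO_x$ is trivially pre-perfectoid. The discrepancy arises in
\cite[9.22]{He}, where $X^{\RZ}$ is taken to be quasi-compact. For $\Spec(R_0)$,
it is the strictly increasing union of the open sets $\{x\mid p^k\in T\cO_x\}$.
This does not affect \cite[1.12, 1.15, 1.16, 8.6]{He}.
\end{rem}

\section{Complements on Essentially Adequate Algebras}\label{sec:adequate}

We check that the more general algebras considered in \cite{He} are toroidal
(see \ref{prop:adequate}). Together with \ref{prop:ss} and Section
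\ref{sec:criteria}, this completes the proof of the statements in the
introduction.

\begin{para}\label{para:adequate}
We recall the definition from \cite[5.4, 5.9, 7.1]{He}, which follows
\cite[\S4]{Tsu}. We omit the open subset $X^{\tr}$, which plays no role here.
Consider the following data.
\begin{enumerate}
\item A complete discrete valuation field $K\subseteq L$ with perfect residue
field and uniformizer $\pi$, such that $\cO_L$ is integral over $\cO_K$.
\item A finitely generated saturated monoid $P\subseteq\ZZ\oplus\ZZ^d$
containing $(1,0)$, such that $P+\ZZ(1,0)=\ZZ\oplus\ZZ^c\oplus\NN^{d-c}$. We put
$C=\cO_K\otimes_{\ZZ[\NN]}\ZZ[P]$, where $1\in\NN$ maps to $\pi$ and to $(1,0)$.
\item A Noetherian normal domain $\cA$ which is an essentially \'etale
$C$-algebra, or the Henselization or completion of such an algebra along $p$.
\item A compositum $L\cK$ over $K$ of $L$ and $\cK=\Frac(\cA)$.
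\end{enumerate}
For $K\subseteq E\subseteq L$, let $\cA^E$ be the integral closure of $\cA$ in
$E\cK$. An $\cO_L$-algebra is \emph{essentially adequate} if it is \'etale
locally \'etale over algebras of the form $\cA^L$.

Rings essentially of finite type over $\cO_K$ are excellent. So in each case of
(3) the map $C\to\cA$ is regular (\cite[7.8.3]{EGA}), and it is essentially
\'etale modulo every power of $p$.
\end{para}

\begin{prop}\label{prop:adequate}
Essentially adequate $\cO_L$-algebras are toroidal.
\end{prop}

\begin{proof}
By \ref{lem:N}, it is enough to show that $\cA^L$ has a chart and satisfies (N).

For $m\in\ZZ^d$, the set $\{k\mid(k,m)\in P\}$ is empty, of the form $k_0+\NN$,
or all of $\ZZ$. Accordingly, the part of $C$ of degree $m$ is $0$,
$\pi^{k_0}\cO_Kt^m$ or $Kt^m$. So $C$ is a graded subalgebra of the normal
domain
\[
C[1/p]=K[t_1^{\pm1},\dots,t_c^{\pm1},t_{c+1},\dots,t_d].
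\]
For $K\subseteq E\subseteq L$, let $C_E$ be the integral closure of $C$ in
$E[t_1^{\pm1},\dots,t_d^{\pm1}]$. It is a normal domain with
$C_E[1/p]=E\otimes_KC[1/p]$. The integral closure of a $\ZZ^d$-graded subring in
a $\ZZ^d$-graded ring is graded (\cite[2.3.2]{HS}), so $C_L$ is a toric algebra.

Let $E/K$ be finite. Then $C_E$ is finite over the excellent ring $C$, and
$C_E\to\cA\otimes_CC_E$ is regular. Normality ascends along regular maps
(\cite[6.5.4]{EGA}). So $\cA\otimes_CC_E$ is a $p$-torsion-free normal ring,
finite over $\cA$, with total ring of fractions $\cK\otimes_KE$. It is therefore
the product of the integral closures of $\cA$ in the factors of
$\cK\otimes_KE$. In particular, $\cA^E$ is obtained from it by inverting an
idempotent. Taking the colimit over $E$, we see that $\cA^L$ is a localization
of $\cA\otimes_CC_L$. Hence $C_L\to\cA^L$ is a chart, and $\cA^L$ is flat over
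$\cO_L$.

The chart induces a map $\fG(\cA^L)\to\fG(C_L)$ with finite fibres. The primes
in $\fG(C_L)$ are graded, being minimal over a graded ideal. As
$|L^\times|/|K^\times|$ is torsion, every homogeneous element of $C_L$ has a
power in $\cO_L^\times\cdot C_K$. So these primes are determined by their
contractions to $C_K$. By going down, the contractions are minimal over $p$ in
the Noetherian ring $C_K$. Thus $\fG(C_L)$ and $\fG(\cA^L)$ are finite.

By going down and incomparability, $\fG(\cA^L)$ consists of the primes lying
above the height $1$ primes $\fp$ of $\cA$ that contain $p$. The local rings at
the primes above $\fp$ are the localizations, at its maximal ideals, of the
integral closure of the discrete valuation ring $\cA_\fp$ in $L\cK$. So they are
valuation rings of height $1$ (\cite[VI.\S8.6, Proposition 6]{Bou}), and their
intersection is this integral closure. Finally, let $f\in\cA^L$ map to zero
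under \eqref{eq:N}. Then $f/p$ is integral over $\cA_\fp$ for every height $1$
prime $\fp$ containing $p$, and trivially for the other height $1$ primes. The
coefficients of its minimal polynomial over $\cK$ thus lie in
$\bigcap_{\operatorname{ht}\fp=1}\cA_\fp=\cA$. Hence $f\in p\cA^L$, which
proves (N).
\end{proof}

\end{document}
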